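\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Large hypergraph cuts from linear subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-cut of a $k$-uniform hypergraph assigns one of $r$ colours to each vertex,
and its size counts the edges that receive all $r$ colours. Conlon, Fox, Kwan and
Sudakov proved that if $r\ge3$ or $k\ge4$, then every such hypergraph with $m$ edges
has an $r$-cut whose size beats the average by $\Omega(m^{5/9})$. We give a short
proof of their theorem, which treats all $k$ and $r$ together and yields the stronger
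bound $\Omega(m^{3/5}/(\log m)^{1/5})$. The main point is that a large linear
subgraph forces a large cut, whatever the remaining edges may be.
\end{abstract}

\section{Introduction}

The \emph{max-cut} problem asks how many edges of a graph can be made to cross a
bipartition of its vertices. A random bipartition is crossed by half of the $m$ edges
on average, so the extremal question is how far above $m/2$ one can go.
Edwards~\cite{Edw} showed that a gain of order $\sqrt m$ is always available, and
complete graphs allow no more. In hypergraphs one can usually do much better, and
the purpose of this paper is to give a simple explanation of this fact.

\subsection{Cuts in hypergraphs}

Let $2\le r\le k$ and let $H$ be a \emph{$k$-graph}, that is, a hypergraph whose
edges have $k$ vertices each. An \emph{$r$-cut} of $H$ is a colouring of its vertices
with the colours $1,\dots,r$. An edge is \emph{multicoloured} if every colour appears
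on it, and the \emph{size} of the cut is the number of multicoloured edges. The study
of these cuts goes back to Erd\H os and Kleitman~\cite{EK}. The \emph{excess} of a
cut is the amount by which its size exceeds the mean size over all $r$-cuts of $H$.

When $r=2$ and $k\in\{2,3\}$, complete graphs and Steiner triple systems show that
the largest excess can be as small as $O(\sqrt m)$. The main theorem of Conlon, Fox,
Kwan and Sudakov~\cite{CFKS} says that these cases are exceptional.

\begin{theorem}[\cite{CFKS}]\label{thm:CFKS}
Fix $2\le r\le k$, and suppose that $r\ge3$ or $k\ge4$. Then the largest excess of an
$r$-cut in a $k$-graph with $m$ edges is $\Omega(m^{5/9})$.
\end{theorem}

They also showed that the exponent cannot be raised above $2/3$, and conjectured that
$2/3$ is correct. Their proof first controls the degrees and codegrees, and then
reduces to two special problems. Each of these is solved by splitting the vertices
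into many nearly independent pieces, cutting each piece greedily and recombining.

Two later papers improve the bound in certain ranges. R\"aty and Tomon~\cite{RT}
obtained $\Omega(m^{3/5}/(\log m)^2)$ for $r\in\{k-1,k\}$ with $r\ge3$, using graph
energy, matrix concentration and a Grothendieck-type inequality. Janzer and
Portier~\cite{JP} obtained $\Omega(m^{2/3-\eps})$ for all $r$ when $k$ is large in
terms of $\eps$, by extending semidefinite rounding to hypergraphs. In all the cases
of Theorem~\ref{thm:CFKS}, they also proved the optimal bound $\Omega(m^{3/4})$ for
\emph{linear} $k$-graphs, in which two edges never share more than one vertex. Both
papers build on lemmas from~\cite{CFKS}.

We prove the following strengthening of Theorem~\ref{thm:CFKS}. Our interest is in
the brevity of the argument more than in the exponent.

\begin{theorem}\label{thm:main}
Fix $2\le r\le k$, and suppose that $r\ge3$ or $k\ge4$. Then every $k$-graph with
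$m\ge2$ edges has an $r$-cut with excess $\Omega\bigl(m^{3/5}/(\log m)^{1/5}\bigr)$.
\end{theorem}

The proof compares the largest excess $x$ with the number $\ell$ of edges in a maximal
linear subgraph. We show that
\[
x=\Omega\bigl(m/\sqrt\ell\bigr)
\qquad\text{and}\qquad
x=\Omega\bigl(\ell^{3/4}/\sqrt{\log m}\bigr),
\]
and then eliminate $\ell$. The first bound is a variance computation. The second does
not follow from the known results on linear hypergraphs, because adding edges can
decrease the largest excess. We prove it with an explicit random cut which gains on
the edges of a linear subgraph and does no worse than average, up to a negligible
error, on all the others. Beyond elementary inequalities, we use only Bonami's fourth
moment bound and Hoeffding's inequality.

Several ingredients have earlier sources. Writing the excess as a polynomial and
bounding its maximum by hypercontractivity is the method of Alon, Gutin, Kim, Szeider
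and Yeo~\cite{AGKSY}, and our use of H\"older's inequality is as in
Berger~\cite{Ber}. Choosing some variables at random and letting the others respond
is an old idea, seen in the work of Bohnenblust and Hille~\cite{BH}. It is applied to
constraint satisfaction by Barak et al.~\cite{BMO} and to hypergraph cuts
in~\cite{CFKS,RT,JP}. Scaling a random vector by $\sqrt{\log m}$ to fit it in the cube
is as in Charikar and Wirth~\cite{CW}. Finally, our sums of random angles are related
to the modular sums of colours that Janzer and Portier~\cite{JP} use to make error
terms vanish.

\subsection{Structure of the paper}

In Section~\ref{sec:poly} we express the expected excess of a biased random cut as a
polynomial. In Section~\ref{sec:reduction} we prove the first of the two bounds above
and deduce Theorem~\ref{thm:main} from the second, which is proved in
Section~\ref{sec:linear}.

\subsection{Notation}

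Throughout, $k$ and $r$ are as in Theorem~\ref{thm:main}, $H$ is a $k$-graph with
vertex set $V$ and $m\ge1$ edges, and $x$ is the largest excess of an $r$-cut of $H$.
For $T\subseteq V$, let $\deg(T)$ count the edges of $H$ containing $T$, and for
$y\in\RR^V$ let $y^T=\prod_{v\in T}y_v$. We write $[n]=\{1,\dots,n\}$, and $\one_A$
is the indicator vector of a set $A$. Logarithms are natural, and implied constants
depend only on $k$ and $r$.

\section{The excess as a polynomial}\label{sec:poly}

In this section we give each vertex a single real parameter that biases its colour.
This turns the problem, for every $r$, into that of maximising a polynomial over a
cube.

Fix nonzero numbers $\lambda_1,\dots,\lambda_r\in[-1/r,1/r]$ with sum zero, and put
$p_c(t)=1/r+\lambda_ct$. For $t\in[-1,1]$, the numbers $p_1(t),\dots,p_r(t)$ form a
probability distribution on the colours. If the vertices of an edge are coloured
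independently with parameters $t_1,\dots,t_k$, then the edge is multicoloured with
probability
\[
F(t_1,\dots,t_k)=\sum_{\omega}\prod_{j=1}^k p_{\omega(j)}(t_j),
\]
where $\omega$ ranges over the surjections $[k]\to[r]$. The polynomial $F$ is
multilinear and symmetric, so all its multilinear monomials of degree $j$ have the
same coefficient $a_j$. Let $d$ be the degree of $F$, so that $a_d\ne0$. Note that
$a_0>0$ is the probability that a uniformly coloured edge is multicoloured.

\begin{lemma}\label{lem:coeff}
We have $a_2\ne0$ and $d\ge3$.
\end{lemma}

\begin{proof}
Choose $k-2$ colours independently and uniformly. Let $\alpha$ be the probability
that they include every colour other than $2$, and $\beta$ the probability that they
include every colour other than $1$ and $2$. Then $\beta>\alpha$, since $k-2\ge r-2$
and so the chosen colours may be $3,\dots,r$ followed by copies of $2$. Grouping the
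surjections according to $\omega(1)$ and $\omega(2)$, and using
$\sum_c\lambda_c=0$, we find that the coefficient of $t_1t_2$ is
\[
a_2=\alpha\sum_c\lambda_c^2+\beta\sum_{b\ne c}\lambda_b\lambda_c
=(\alpha-\beta)\sum_c\lambda_c^2<0.
\]
Next, $d$ is at least the degree of the nonzero polynomial $F(t,\dots,t)$. This
polynomial is divisible by $p_1(t)\cdots p_r(t)$, so $d\ge r$, which suffices if
$r\ge3$. If $r=2$, then $k\ge4$, and
$F(t,\dots,t)=1-(1/2+\lambda_1t)^k-(1/2-\lambda_1t)^k$ has a nonzero coefficient of
$t^4$.
\end{proof}

Now sum $F-a_0$ over the edges of $H$, using a variable $y_v$ for each vertex $v$.
The result is
\begin{equation}\label{eq:f}
f(y)=\sum_{T\subseteq V,\ 1\le|T|\le d}a_{|T|}\deg(T)\,y^T.
\end{equation}
For $y\in[-1,1]^V$, this is the expected excess of the random cut in which each
vertex $v$ independently receives colour $c$ with probability $p_c(y_v)$. Hence
\begin{equation}\label{eq:cube}
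f(y)\le x\qquad\text{for all }y\in[-1,1]^V.
\end{equation}
In particular, $x\ge f(0)=0$.

\section{Reduction to linear subgraphs}\label{sec:reduction}

Theorem~\ref{thm:main} is a consequence of the following two lemmas.

\begin{lemma}\label{lem:small}
If some maximal linear subgraph of $H$ has $\ell$ edges, then
$x=\Omega(m/\sqrt\ell)$.
\end{lemma}

\begin{lemma}\label{lem:large}
If $m$ is sufficiently large and some linear subgraph of $H$ has $\ell\ge1$ edges,
then $x=\Omega(\ell^{3/4}/\sqrt{\log m})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} given Lemmas~\ref{lem:small}
and~\ref{lem:large}]
Take a maximal linear subgraph of $H$, with $\ell$ edges. As $\ell\le m$,
Lemma~\ref{lem:small} gives $x=\Omega(\sqrt m)$, which deals with bounded $m$. For
large $m$, the two lemmas give
\[
x^5=x^3\cdot x^2
=\Omega\left(\frac{m^3}{\ell^{3/2}}\cdot\frac{\ell^{3/2}}{\log m}\right)
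=\Omega\left(\frac{m^3}{\log m}\right).\qedhere
\]
\end{proof}

For Lemma~\ref{lem:small} we need a standard inequality of Bonami~\cite{Bon} (see
also~\cite[Section~9.1]{OD}): \emph{if $X$ is a real polynomial of degree at most $d$
in independent uniform $\pm1$ variables, then $\E X^4\le9^d(\E X^2)^2$.}

\begin{proof}[Proof of Lemma~\ref{lem:small}]
Let $X=f(\xi)$, where $\xi\in\{-1,1\}^V$ is uniformly random. Then $\E X=0$ and
$X\le x$, so $\E|X|=2\,\E\max\{X,0\}\le2x$. By the inequalities of H\"older and
Bonami,
\[
(\E X^2)^3\le(\E|X|)^2\,\E X^4\le4x^2\cdot9^d(\E X^2)^2,
\]
and so $\E X^2=O(x^2)$. The monomials $\xi^T$ are orthonormal, so \eqref{eq:f} gives
$\E X^2\ge a_2^2\sum_{|T|=2}\deg(T)^2$. Since $a_2\ne0$, we conclude that
$\sum_{|T|=2}\deg(T)^2=O(x^2)$.

Let $P$ consist of the $\binom k2\ell$ pairs of vertices covered by the edges of our
linear subgraph. By maximality, every edge of $H$ contains a pair from $P$. The
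Cauchy--Schwarz inequality now gives
\[
m\le\sum_{T\in P}\deg(T)
\le|P|^{1/2}\Bigl(\sum_{T\in P}\deg(T)^2\Bigr)^{1/2}
=O\bigl(x\sqrt\ell\bigr).\qedhere
\]
\end{proof}

\section{Cuts from linear subgraphs}\label{sec:linear}

In this section we prove Lemma~\ref{lem:large}. The plan is to evaluate $f$ at a
random point for which every monomial in~\eqref{eq:f} has mean zero, apart from a
prescribed linear family of monomials of degree $d$. The coefficients of these all
have the sign of $a_d$, so their contributions add up.

We begin with the construction. Let $L$ be a linear $d$-graph on $V$, and let
$W\subseteq V$ contain exactly one vertex of each edge of $L$. Define
\[
\cA_v=
\begin{cases}
\{e\setminus\{v\}:v\in e\in E(L)\}&\text{if }v\in W,\\
\{\{v\}\}&\text{if }v\notin W.
\end{cases}
\]
Choose independent uniform angles $\theta_u\in[0,2\pi)$ for $u\in V$, write
$\theta_A=\sum_{u\in A}\theta_u$, and set
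\[
z_v=\sum_{A\in\cA_v}\cos\theta_A.
\]

\begin{lemma}\label{lem:moments}
Let $T\subseteq V$ with $1\le|T|\le d$. Then $\E z^T=2^{1-d}$ if $T$ is an edge of
$L$, and $\E z^T=0$ otherwise.
\end{lemma}

\begin{proof}
Substitute $\cos\theta=\frac12(\exp(\mathrm i\theta)+\exp(-\mathrm i\theta))$ and
expand the product $z^T$. For integers $n_u$, the mean of
$\exp(\mathrm i\sum_un_u\theta_u)$ is $1$ if all the $n_u$ vanish and $0$ otherwise.
So $2^{|T|}\,\E z^T$ is the number of ways to choose a set $A_v\in\cA_v$ and a sign
$\sigma_v\in\{-1,1\}$ for each $v\in T$ in such a way that
\begin{equation}\label{eq:cancel}
\sum_{v\in T}\sigma_v\one_{A_v}=0.
\end{equation}

Consider such a choice. For distinct $v,v'\in T$ we have $|A_v\cap A_{v'}|\le1$.
Indeed, either one of the two sets is a singleton, or they lie in different edges of
$L$. Also, $T$ must meet $W$, as otherwise the $A_v$ are distinct singletons and
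nothing cancels.

Let $w\in T\cap W$. By~\eqref{eq:cancel}, each of the $d-1$ elements of $A_w$ lies in
some $A_v$ with $\sigma_v=-\sigma_w$, and different elements require different $v$.
As $|T|\le d$, it follows that $|T|=d$ and that $w$ is the only vertex of $T$ with its
sign. This holds for every $w\in T\cap W$. But the other vertices of $T$ all have the
same sign, and there are $d-1\ge2$ of them, so none of them is in $W$. Now
\eqref{eq:cancel} says that $A_w=T\setminus\{w\}$, and hence $T$ is an edge of $L$.

Conversely, if $T$ is an edge of $L$, then this description gives exactly two
solutions of~\eqref{eq:cancel}, one for each value of $\sigma_w$.
\end{proof}

It remains to choose $L$ and $W$, and to scale $z$ so that it almost always lies in
the cube. For the latter we use Hoeffding's inequality~\cite{Hoe}: \emph{if $Z$ is a
sum of at most $\Delta$ independent random variables with mean zero and values in
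$[-1,1]$, then $\Pr(|Z|\ge s)\le2\exp(-s^2/(2\Delta))$ for all $s>0$.}

\begin{proof}[Proof of Lemma~\ref{lem:large}]
Keep $d$ vertices from each edge of the given linear subgraph, obtaining a linear
$d$-graph $L_0$ with $\ell$ edges. Call a vertex \emph{light} if it lies in at most
$\Delta=d\sqrt\ell$ edges of $L_0$. At most $\sqrt\ell$ vertices are not light. They
span at most $\ell/2$ pairs and therefore, by linearity, at most $\ell/2$ edges of
$L_0$. Thus at least $\ell/2$ edges of $L_0$ contain a light vertex. If $W$ is a
uniformly random set of light vertices, each such edge meets $W$ in exactly one vertex
with probability at least $2^{-d}$. So we may fix a set $W$ of light vertices for
which the edges meeting $W$ exactly once form a subgraph $L\subseteq L_0$ with at
least $2^{-d-1}\ell$ edges.

Construct $z$ from $L$ and $W$ as above. Let $\eps$ have the same sign as $a_d$, with
\[
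|\eps|=\bigl(2(d+3)\Delta\log m\bigr)^{-1/2},
\]
and put $y_v=\eps z_v$ for $v\in W$ and $y_v=z_v$ for $v\notin W$. Each edge $T$ of
$L$ has one vertex in $W$ and satisfies $\deg(T)\ge1$. So, by~\eqref{eq:f} and
Lemma~\ref{lem:moments},
\begin{equation}\label{eq:gain}
\E f(y)=2^{1-d}\eps a_d\sum_{T\in E(L)}\deg(T)
=\Omega(|\eps|\ell)=\Omega\left(\frac{\ell^{3/4}}{\sqrt{\log m}}\right).
\end{equation}

For $w\in W$, linearity means that the sets in $\cA_w$ are disjoint. Hence $z_w$ is a
sum of at most $\Delta$ independent cosines with mean zero, and Hoeffding's inequality
gives $\Pr(|y_w|>1)\le2m^{-d-3}$. At most $m$ vertices $w\in W$ have
$\cA_w\ne\emptyset$, and all other coordinates of $y$ always lie in $[-1,1]$. So
$y\in[-1,1]^V$ except with probability at most $2m^{-d-2}$. Moreover, we always have
$|y_v|\le m$ for every $v$, so each edge of $H$ contributes $O(m^d)$ to $f(y)$ and
$f(y)=O(m^{d+1})$. By~\eqref{eq:cube},
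\[
\E f(y)\le x+2m^{-d-2}\cdot O(m^{d+1})=x+O(1/m).
\]
For large $m$ the error term is negligible compared with~\eqref{eq:gain}, and the
lemma follows.
\end{proof}

\section{Concluding remarks}

The assumption that $r\ge3$ or $k\ge4$ enters only through the inequality $d\ge3$,
which is needed only in Lemma~\ref{lem:moments}. In the two excluded cases $F$ is
quadratic, and the lemma fails because two vertices of $W$ with a common neighbour in
$L$ are positively correlated. We also note that the proof applies without change when
$H$ has repeated edges, provided that $m$ and $\deg(T)$ count them with multiplicity.

The conjectured bound $\Omega(m^{2/3})$ of~\cite{CFKS} is not settled here, and each
of our two estimates is essentially sharp on its own. The examples in~\cite{CFKS} have
$n$ vertices, $m=\Theta(n^3)$ and $x=O(n^2)$. Since a linear subgraph has $O(n^2)$
edges, they attain the bound in Lemma~\ref{lem:small}. The linear $k$-graphs with
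$x=O(m^{3/4})$ constructed in~\cite{JP} attain the bound in Lemma~\ref{lem:large} up
to the factor $\sqrt{\log m}$. It would be interesting to remove this factor, which
would give $\Omega(m^{3/5})$ in Theorem~\ref{thm:main}, and to find a useful version
of Lemma~\ref{lem:moments} for families whose edges overlap more.

\end{document}
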